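\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathbb{R}^n_{+}}
\newcommand{\BD}{\partial\mathbb{R}^n_{+}}

\begin{document}

\title[Extremals of Stein-Weiss inequalities]{Stein-Weiss inequalities with the fractional Poisson kernel: existence, nonexistence and symmetry breaking of extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all real $b,\lambda,\alpha,\beta$ and all $1<p,q<\infty$ for which
\[
\int_{\HS}\int_{\BD}\frac{x_n^{b}\,f(\xi)g(x)}{|\xi|^{\alpha}|x-\xi|^{\lambda}|x|^{\beta}}\,d\xi dx\leq C\|f\|_{L^p(\BD)}\|g\|_{L^{q'}(\HS)}
\]
holds, and we decide in every case whether the best constant is attained (see Theorems 1.1 and 1.2). The choice $b=1$ gives the fractional Poisson kernel, for which Chen, Liu, Lu and Tao obtained extremals when $\alpha,\beta\ge0$ and $q\geq\frac{np}{n-1}$. For $p<q$, extremals fail to exist exactly when $\alpha+\beta=0$ and $\alpha$ lies strictly between $0$ and $\frac{n-1}{p'}-\frac nq-b$. On this segment the best constant equals the unweighted one. We prove that extremals are radial in regions where one exponent may be negative, and that near the exceptional segment they exist but are never radial (see Theorems 1.4 and 1.5). The same results hold for the classical Stein-Weiss inequality on $\R^n$ with $p<q$, where they correct an existence statement in the literature (see Theorem 1.6).
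\end{abstract}

\maketitle
{\small {\bf Keywords:} Stein-Weiss inequality; Poisson kernel; Extremal functions; Kelvin transform; Symmetry breaking.}

\section{Introduction}

Power weights destroy the translation invariance of an integral inequality, and a weight which grows at infinity also rules out symmetrization. The existence and the shape of extremals then become delicate questions. We begin with the model case.

Stein and Weiss \cite{SW} proved that
\begin{equation}\label{SW}
\int_{\R^n}\int_{\R^n}\frac{f(\xi)g(x)}{|\xi|^{\alpha}|x-\xi|^{\lambda}|x|^{\beta}}\,d\xi dx\leq C\|f\|_{L^p(\R^n)}\|g\|_{L^{q'}(\R^n)}
\end{equation}
for $1<p\le q<\infty$, $0<\lambda<n$ and
\begin{equation}\label{SWcond}
\lambda+\alpha+\beta=\frac n{p'}+\frac nq,\qquad \alpha<\frac n{p'},\qquad \beta<\frac nq,\qquad \alpha+\beta\geq0.
\end{equation}
These conditions are necessary, see Ng\^o \cite{N}. Lieb \cite{Lieb} obtained extremals when $p<q$ and $\alpha,\beta\geq0$, which includes the Hardy-Littlewood-Sobolev (HLS) inequality $\alpha=\beta=0$. For the best constant when $p=q$, see Beckner \cite{B}. Exponents of opposite signs were considered by Chen, Lu and Tao \cite{CLT1}; we return to their result in Remark \ref{remCLT}.

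On the upper half space, Hang, Wang and Yan \cite{HWY} studied the sharp inequality of HLS type for the Poisson kernel. The Riesz kernel was treated by Dou and Zhu \cite{DZ} and, with weights, by Dou \cite{Dou}. Chen, Lu and Tao \cite{CLT} treated the fractional Poisson kernel
\[
P(x,\xi,\gamma)=\frac{x_n}{|x-\xi|^{n+2-\gamma}},\qquad x=(x',x_n)\in\HS,\quad \xi\in\BD.
\]
All these inequalities have the form
\begin{equation}\label{main}
\int_{\HS}\int_{\BD}\frac{x_n^{b}\,f(\xi)g(x)}{|\xi|^{\alpha}|x-\xi|^{\lambda}|x|^{\beta}}\,d\xi dx\leq C\|f\|_{L^p(\BD)}\|g\|_{L^{q'}(\HS)}.
\end{equation}
For $\alpha=\beta=0$ and general $b$, the inequality and its extremals were studied by Gluck \cite{G}, by Ng\^o, Nguyen and Nguyen \cite{NNN}, and by Liu \cite{Liu}.

Our starting point is the work of Chen, Liu, Lu and Tao \cite{CLLT}. They proved \eqref{main} for the kernel $P(x,\xi,\gamma)$ when $2\le\gamma<n$, $q\geq\frac{np}{n-1}$ and $\alpha+\beta\geq0$, under the conditions \eqref{c1} and \eqref{c2} below. They found radial extremals when in addition $\alpha,\beta\geq0$. Li, Shen, Squassina and Yang \cite{LSSY} passed to other $b\geq0$, with the same restriction on $q$ and, for extremals, on the signs. Tao and Wang \cite{TW} applied the concentration-compactness method of \cite{CLT1} to an extended Poisson kernel with exponents that need not both be nonnegative.

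These works suggest that extremals exist whenever the inequality holds and $p<q$, and they leave the symmetry of extremals open when an exponent is negative. We show that existence can fail, determine exactly where, and prove that symmetry can fail as well. First we fix the range of the inequality.

\begin{theorem}\label{thm1}
Let $n\geq2$, $1<p,q<\infty$ and $b,\lambda,\alpha,\beta\in\R$. Inequality \eqref{main} holds with a finite constant if and only if
\begin{gather}
\lambda+\alpha+\beta=\frac{n-1}{p'}+\frac nq+b,\label{c1}\\
b>-\frac1q,\qquad \alpha<\frac{n-1}{p'},\qquad\beta<\frac nq+b,\label{c2}\\
\text{either $p<q$ and $\alpha+\beta\geq0$,}\quad\text{or $p=q$ and $\alpha+\beta>0$.}\label{c3}
\end{gather}
When $p=q$, the best constant is not attained, and it equals $\Lambda^{1/p}$, where
\[
\Lambda=\frac1{|\mathbb S^{n-2}|}\int_{\mathbb S^{n-1}_+}\Phi(\omega)^p\,d\omega,\qquad
\Phi(\omega)=\int_{\BD}\frac{\omega_n^b\,d\xi}{|\omega-\xi|^{\lambda}|\xi|^{\alpha+\frac{n-1}p}}.
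\]
\end{theorem}

From now on $n,p,q,b$ are fixed and $\lambda$ is determined from $(\alpha,\beta)$ by \eqref{c1}. We call $(\alpha,\beta)$ \emph{admissible} if \eqref{c2} and \eqref{c3} hold. For $p<q$ and $b>-1/q$ the admissible pairs form a triangle, which contains the interior of its side $\alpha+\beta=0$. Put
\[
k_{\alpha,\beta}(x,\xi)=\frac{x_n^b}{|\xi|^{\alpha}|x-\xi|^{\lambda}|x|^{\beta}},\qquad
V_{\alpha,\beta}f(x)=\int_{\BD}k_{\alpha,\beta}(x,\xi)f(\xi)\,d\xi .
\]
The best constant $C_{\alpha,\beta}$ in \eqref{main} is the norm of $V_{\alpha,\beta}:L^p(\BD)\to L^q(\HS)$. An \emph{extremal} is a nonzero $f$ at which this norm is attained. Since the kernel is positive, extremals have constant sign. Extremals and maximizing sequences will be taken nonnegative and of norm one. We set
\[
S=C_{0,0},\qquad \kappa=\frac{n-1}{p'}-\frac nq-b .
\]
The unweighted inequality is conformally invariant when $\kappa=0$. Our main result is the following.

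\begin{theorem}\label{thm2}
Let $p<q$ and let $(\alpha,\beta)$ be admissible.
\begin{itemize}
\item[(i)] If $\alpha+\beta>0$, then $C_{\alpha,\beta}$ is attained.
\item[(ii)] If $\alpha+\beta=0$ and $\alpha(\kappa-\alpha)<0$, then $C_{\alpha,\beta}>S$ and $C_{\alpha,\beta}$ is attained.
\item[(iii)] If $\alpha+\beta=0$ and $\alpha\in\{0,\kappa\}$, then $C_{\alpha,\beta}=S$ and $C_{\alpha,\beta}$ is attained.
\item[(iv)] If $\alpha+\beta=0$ and $\alpha(\kappa-\alpha)>0$, then $C_{\alpha,\beta}=S$ and $C_{\alpha,\beta}$ is not attained.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)}, every maximizing sequence has a subsequence which converges in $L^p$ after dilations.
\end{theorem}

For the classical Poisson kernel, the hypotheses of \cite{CLLT} force $\alpha+\beta=0$, so the existence theorem there covers only $\alpha=\beta=0$. Theorem \ref{thm2} settles the whole line. It also gives explicit sharp constants for weighted inequalities.

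\begin{corollary}\label{cor}
Let $n\geq3$ and $0\le\beta\le2$. The harmonic extension $u$ to $\HS$ of a function $F$ on $\BD$ satisfies
\[
\int_{\HS}\frac{u(x)^2}{|x|^{2\beta}}\,dx\leq\frac{|\mathbb S^{n-1}|^{-\frac1{n-1}}}{n-2}\,\big\||\xi|^{-\beta}F\big\|^2_{L^{\frac{2(n-1)}n}(\BD)} .
\]
The constant is sharp, and it is attained only for $\beta=0$ and $\beta=2$. For $\beta\notin[0,2]$ the inequality with this constant is false.
\end{corollary}

The case $\beta=0$ is due to \cite{HWY}. We turn to symmetry. Radial always means radial about the origin, and in one variable it means even.

\begin{theorem}\label{thm3}
Let $p<q$. There is $\eta=\eta(n,p,q,b)>0$ such that all extremals are radial if $(\alpha,\beta)$ is admissible and satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\alpha\geq0$, $\beta\geq0$ and $\alpha+\beta>0$;
\item[(ii)] $\alpha\geq\kappa$, $\beta\geq-\kappa$ and $\alpha+\beta>0$;
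\item[(iii)] $\alpha>\frac{n-1}{p'}-\eta$ or $\beta>\frac nq+b-\eta$.
\end{itemize}
\end{theorem}

Part (i) is the known rearrangement result \cite{Lieb,CLLT,LSSY}, stated in the present range. Parts (ii) and (iii) allow a negative exponent, and (iii) reaches the line $\alpha+\beta=0$. The situation is different near the exceptional segment
\[
\Sigma=\{(\theta\kappa,-\theta\kappa):0<\theta<1\},\qquad\kappa\neq0.
\]

\begin{theorem}\label{thm4}
Let $p<q$, $b>-1/q$ and $\kappa\neq0$. There is an open set $\mathcal O\subset\R^2$ containing $\Sigma$ such that, for every admissible $(\alpha,\beta)\in\mathcal O$, the best constant among radial $f$ is strictly smaller than $C_{\alpha,\beta}$. In particular, if also $\alpha+\beta>0$, then extremals exist and none of them is radial.

Moreover, let $f_j$ be extremals for admissible pairs $(\alpha_j,\beta_j)$ converging to a point of $\Sigma$. Then, along a subsequence, there are $z_j\in\BD$ and $r_j>0$ such that
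\begin{equation}\label{bubble}
\frac{|z_j|}{r_j}\to\infty,\qquad r_j^{\frac{n-1}p}f_j(z_j+r_j\,\cdot)\to U\quad\text{in }L^p(\BD),
\end{equation}
where $U$ is an extremal for $S$.
\end{theorem}

Both failures occur within the range of \cite{CLLT}. For instance, take $n\geq3$, $b=1$, $p=2$ and $q=\frac{2n}{n-1}$, so that $\kappa=-1$ and $\gamma=2+\alpha+\beta$. We do not determine the exact boundary between symmetry and symmetry breaking.

The model for this picture is the work of Catrina and Wang \cite{CW} on the Caffarelli-Kohn-Nirenberg inequalities. There the constant is not attained on a half line, and symmetry breaks nearby. For related second order inequalities see \cite{CM,MS,DT}. In our setting no differential operator is available. We rely instead on the fact that the left side of \eqref{main} is strictly convex along the line $\alpha+\beta=0$, while the Kelvin transform reflects this line about $\alpha=\kappa/2$. This yields both (ii) and (iv) of Theorem \ref{thm2} without any knowledge of the shape or decay of the unweighted extremals. The argument applies to \eqref{SW} too.

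\begin{theorem}\label{thm5}
Let $n\geq1$ and $1<p<q<\infty$. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} hold for inequality \eqref{SW}, with admissibility defined by \eqref{SWcond}, with $b=0$, and with $n-1$ replaced by $n$, so that $\kappa=\frac n{p'}-\frac nq$. In this form Theorem \ref{thm2} also holds on the Heisenberg group of homogeneous dimension $n$, with $|\cdot|$ the Kor\'anyi norm and $|\xi^{-1}x|$ in place of $|x-\xi|$.
\end{theorem}

\begin{remark}\label{remCLT}
Theorems 1.1 and 1.3 of \cite{CLT1} (we refer to the arXiv version) assert attainment on the Heisenberg group and on $\R^n$ for all admissible exponents with $p<q$. By Theorem \ref{thm5} this is false on $\Sigma$. An example on $\R^3$ is $p=2$, $q=6$, $\lambda=2$, $\alpha=-\beta=\frac12$. To exclude concentration away from the origin, the proof in \cite{CLT1} applies the Stein-Weiss inequality with the positive exponent replaced by zero. The resulting pair is not admissible if the other exponent is negative. Theorem \ref{thm5} shows that the asserted conclusion is nevertheless true off $\Sigma$. We use no result of \cite{CLT1} or \cite{TW}.
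\end{remark}

Section 2 contains the basic estimates and the proof of Theorem \ref{thm1}. Existence and nonexistence are proved in Section 3, symmetry in Section 4, and symmetry breaking in Section 5. Section 6 treats $\R^n$ and the Heisenberg group.

\section{The proof of Theorem \ref{thm1}}

We identify $\BD$ with $\R^d$ and write
\[
d=n-1,\qquad \mu=\frac d{p'},\qquad\nu=\frac nq+b,\qquad A=\mu-\alpha,\qquad B=\nu-\beta .
\]
Thus $\kappa=\mu-\nu$, condition \eqref{c1} reads $\lambda=A+B$, and \eqref{c2} gives $\nu,A,B>0$. We denote the left side of \eqref{main} by $J_{\alpha,\beta}(f,g)$ and the adjoint of $V_{\alpha,\beta}$ by $W_{\alpha,\beta}$, and we drop the indices when they are clear. We put $E=V_{0,0}$. By \eqref{c1},
\begin{equation}\label{factor}
k_{\alpha,\beta}=k_{0,0}\,\Big(\frac{|x-\xi|}{|\xi|}\Big)^{\alpha+\beta}\Big(\frac{|\xi|}{|x|}\Big)^{\beta}.
\end{equation}

The first lemma refines the unweighted inequality by a Morrey norm. It adapts the argument of Hedberg \cite{H} and Adams \cite{A}; see \cite{PP} for the use of such refinements in compactness questions. For $f\geq0$ let
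\[
\mathcal A_tf(y)=t^{-d}\int_{|\xi-y|<t}f(\xi)\,d\xi,\qquad \mathcal N(f)=\sup_{y\in\R^d,\ t>0}t^{d/p}\mathcal A_tf(y).
\]
H\"older's inequality gives $\mathcal N(f)\lesssim\|f\|_p$.

\begin{lemma}\label{lemE}
If $p<q$ and $b>-1/q$, then $\|Ef\|_q\lesssim\mathcal N(f)^{1-p/q}\|f\|_p^{p/q}$ for $0\le f\in L^p$. In particular $S<\infty$.
\end{lemma}

\begin{proof}
Let $s=\frac dp-\frac dq>0$ and $\delta=b+\frac1q>0$. The exponent $\lambda=\mu+\nu>0$ of $k_{0,0}$ satisfies $d-\lambda=s-\delta$. Splitting $\R^d$ into the ball $|\xi-y|<t$ and the dyadic annuli around it, we get
\[
Ef(y,t)\lesssim t^b\sum_{i\geq0}(2^it)^{s-\delta}\mathcal A_{2^it}f(y)=t^{-1/q}\sum_{i\geq0}2^{-i\delta}(2^it)^s\mathcal A_{2^it}f(y).
\]
Minkowski's inequality and the dilation invariance of $dt/t$ give
\[
\|Ef\|_q^q\lesssim\int_{\R^d}\int_0^\infty\big(t^s\mathcal A_tf(y)\big)^q\,\frac{dt}t\,dy .
\]
If $M$ is the Hardy-Littlewood maximal operator, then
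\begin{equation}\label{hedberg}
t^s\mathcal A_tf(y)\lesssim\min\big\{t^sMf(y),\ t^{-d/q}\mathcal N(f)\big\}.
\end{equation}
Splitting the inner integral at $t^{d/p}=\mathcal N(f)/Mf(y)$, we bound it by a constant times $\mathcal N(f)^{q-p}Mf(y)^p$. The maximal theorem finishes the proof.
\end{proof}

Away from $x=\xi$ we compare $V_{\alpha,\beta}$ with the operator $H_{\alpha,\beta}$ whose kernel is
\[
h_{\alpha,\beta}(x,\xi)=x_n^b\,|\xi|^{-\alpha}|x|^{-\beta}(|x|+|\xi|)^{-A-B}.
\]
For an integer $N\geq1$, let $H^N_{\alpha,\beta}$ be the operator obtained by restricting this kernel to $|x|/|\xi|\notin[2^{-N},2^N]$. For $l\in\mathbb Z$ put
\[
a_l(f)=2^{-l\mu}\int_{2^l\le|\xi|<2^{l+1}}f(\xi)\,d\xi .
\]

\begin{lemma}\label{lemH}
Let $p\le q$, $b>-1/q$ and $A,B>0$. For $0\le f\in L^p$,
\begin{gather*}
\|H_{\alpha,\beta}f\|_q\lesssim\big(\sup_la_l(f)\big)^{1-p/q}\|f\|_p^{p/q}\lesssim\|f\|_p,\\
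\|H^N_{\alpha,\beta}f\|_q\lesssim2^{-N\min\{A,B\}}\|f\|_p .
\end{gather*}
The constants are uniform for $(A,B)$ in compact subsets of $(0,\infty)^2$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|(a_l)\|_{\ell^p}\lesssim\|f\|_p$. Since $bq>-1$, the $L^q$ norm of $x_n^b$ on $X_m=\{x\in\HS:2^m\le|x|<2^{m+1}\}$ is a constant times $2^{m\nu}$. Hence
\[
\|H_{\alpha,\beta}f\|_{L^q(X_m)}\lesssim\sum_l2^{mB+lA-(A+B)\max\{m,l\}}a_l\le\sum_l2^{-|m-l|\min\{A,B\}}a_l .
\]
Young's inequality on $\mathbb Z$ gives $\|H_{\alpha,\beta}f\|_q\lesssim\|(a_l)\|_{\ell^q}$, and the first estimate follows. For $H^N_{\alpha,\beta}$ only the terms with $|m-l|\geq N$ occur, which gives the second.
\end{proof}

We now prove Theorem \ref{thm1}.

\medskip
\emph{Step 1: sufficiency when $p<q$.} Let $0<\varepsilon\le\frac12$. If $|x-\xi|\le\varepsilon|\xi|$, then $1-\varepsilon\le|x|/|\xi|\le(1-\varepsilon)^{-1}$. Otherwise $|x|+|\xi|\le(1+2/\varepsilon)|x-\xi|$. Using \eqref{factor} and $\alpha+\beta\geq0$, we obtain
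\begin{equation}\label{split}
k_{\alpha,\beta}\le
\begin{cases}
\varepsilon^{\alpha+\beta}(1-\varepsilon)^{-|\beta|}\,k_{0,0}&\text{if }|x-\xi|\le\varepsilon|\xi|,\\
(1+2/\varepsilon)^{\lambda}\,h_{\alpha,\beta}&\text{if }|x-\xi|>\varepsilon|\xi|.
\end{cases}
\end{equation}
Lemmas \ref{lemE} and \ref{lemH} now give \eqref{main}.

\medskip
\emph{Step 2: the case $p=q$.} We use the Schur test. Here $\lambda-d=b+\frac1p-(\alpha+\beta)$, so we can choose $\tau$ with $\max\{0,\lambda-d\}<\tau<b+\frac1p$. In the integral defining $\Phi$, the regions $|\xi|<\frac12$ and $|\xi|>2$ contribute $O(\omega_n^b)$, because $\alpha+\frac dp=d-A$ and $A,B>0$. In the remaining region we use $|\omega-\xi|^{-\lambda}\le\omega_n^{-\tau}|\omega-\xi|^{\tau-\lambda}$ and $\lambda-\tau<d$. Thus $\Phi\lesssim\omega_n^{b-\tau}$, and $\Lambda<\infty$.

Let $\varphi(\xi)=|\xi|^{-d/p}$, so that $V\varphi(x)=|x|^{-n/p}\Phi(x/|x|)$. By homogeneity and rotation invariance, $W((V\varphi)^{p-1})=\Lambda'\varphi^{p-1}$ for some $\Lambda'\in(0,\infty]$. The measure
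\[
\varphi(\xi)k(x,\xi)(V\varphi(x))^{p-1}\,d\xi dx
\]
is invariant under simultaneous dilations of $x$ and $\xi$. The sets $\{1\le|\xi|<2\}$ and $\{1\le|x|<2\}$ are both fundamental domains for the dyadic dilations, so they have equal measure. This says $\Lambda'|\mathbb S^{d-1}|=\int\Phi^p$, that is, $\Lambda'=\Lambda$. For $0\le f\in L^p$, H\"older's inequality gives
\[
(Vf)^p\le(V\varphi)^{p-1}\,V(f^p\varphi^{1-p}),
\]
and integration yields $\|Vf\|_p^p\le\Lambda\|f\|_p^p$. Equality forces $f$ to be a multiple of $\varphi$, and hence $f=0$.

To see that $\Lambda$ is sharp, define $\Phi_L$ by restricting the integral for $\Phi$ to $L^{-1}<|\xi|<L$, and take $f=\varphi\chi_{\{1<|\xi|<R\}}$. Then $Vf(x)\geq|x|^{-n/p}\Phi_L(x/|x|)$ for $L<|x|<R/L$, so
\[
\frac{\|Vf\|_p^p}{\|f\|_p^p}\geq\frac{\log R-2\log L}{|\mathbb S^{d-1}|\log R}\int_{\mathbb S_+^{n-1}}\Phi_L^p\,d\omega .
\]
Let $R\to\infty$ and then $L\to\infty$.

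\medskip
\emph{Step 3: necessity.} Suppose that $V$ is bounded. The dilation $f_r=r^{-d/p}f(\cdot/r)$ preserves $\|f\|_p$ and multiplies $\|Vf\|_q$ by $r^{\mu+\nu-\lambda-\alpha-\beta}$. This gives \eqref{c1}.

Let $f$ and $g$ be the characteristic functions of $\{2<|\xi|<3\}$ and $\{2<|x|<3\}$. Then $Vf\gtrsim x_n^b|x|^{-\beta}$ for $|x|<1$, and $Wg\gtrsim|\xi|^{-\alpha}$ for $|\xi|<1$. Since $Vf\in L^q$ and $Wg\in L^{p'}$, we get \eqref{c2}. The dilates $f_{2^i}$ have disjoint supports, so $F=\sum_{i=1}^Nf_{2^i}$ satisfies $\|F\|_p=N^{1/p}\|f\|_p$. By positivity, $\|VF\|_q\geq N^{1/q}\|Vf\|_q$. Hence $p\le q$.

Next, for $0\le f\in L^p$ and a unit vector $e\in\R^d$, put $f^{\varepsilon}=\varepsilon^{-d/p}f((\cdot-e)/\varepsilon)$. Then
\[
\varepsilon^{n/q}\,Vf^\varepsilon(e+\varepsilon x)=\varepsilon^{\alpha+\beta}\int_{\R^d}\frac{x_n^b\,f(\xi)\,d\xi}{|e+\varepsilon\xi|^{\alpha}|x-\xi|^{\lambda}|e+\varepsilon x|^{\beta}} .
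\]
Let $\varepsilon\to0$. Fatou's lemma shows that $\alpha+\beta\geq0$, and that in the case $\alpha+\beta=0$
\begin{equation}\label{lower}
C_{\alpha,-\alpha}\geq C_{0,0}.
\end{equation}
It remains to see that $C_{0,0}=\infty$ when $p=q$. In that case $k_{0,0}$ has $\lambda=d+b+\frac1q$. Integrating over $|\xi-x'|<x_n$, we find $E\chi_{\{|\xi|<2\}}(x)\gtrsim x_n^{-1/q}$ for $|x'|<1$ and $0<x_n<1$. This function is not in $L^q$. So \eqref{c3} holds, and Theorem \ref{thm1} is proved. \qed

\section{The proof of Theorem \ref{thm2}}

In the rest of the paper $p<q$. We first show that a nonzero weak limit is enough for compactness. Under the extra hypothesis of almost everywhere convergence, this is Lieb's argument \cite{Lieb}. We obtain that hypothesis from one step of the Euler-Lagrange iteration; a similar device is used for convolution operators in \cite{KS}.

\begin{lemma}\label{lemC}
Let $(\alpha,\beta)$ be admissible and let $\{f_j\}$ be a maximizing sequence for $C=C_{\alpha,\beta}$. If $f_j\rightharpoonup f\neq0$ weakly in $L^p$, then $f_j\to f$ in $L^p$, and $f$ is an extremal.
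\end{lemma}

\begin{proof}
We begin with a classical property of positive integral operators: $V$ and $W$ map weakly convergent sequences to sequences converging in $L^1_{\rm loc}$. Let $V_m$ have kernel $\min\{k,m\}\chi_{\{|\xi|<m\}}$, and let $W_m$ be its adjoint. For a compact set $\Omega$,
\[
\|(V-V_m)u\|_{L^1(\Omega)}\le\|u\|_p\,\|(W-W_m)\chi_\Omega\|_{p'} .
\]
The last factor tends to zero by dominated convergence, since $W\chi_\Omega\in L^{p'}$. If $u_j\rightharpoonup0$ in $L^p$, then for fixed $m$ the functions $V_mu_j$ are uniformly bounded and tend to zero pointwise. Hence $Vu_j\to0$ in $L^1(\Omega)$. The proof for $W$ is the same.

Put
\[
g_j=\Big(\frac{Vf_j}{\|Vf_j\|_q}\Big)^{q-1},\qquad \tilde f_j=\Big(\frac{Wg_j}{\|Wg_j\|_{p'}}\Big)^{p'-1},
\]
so that $\|g_j\|_{q'}=\|\tilde f_j\|_p=1$. From $\|Vf_j\|_q=\int f_jWg_j\le\|Wg_j\|_{p'}\le C$ we get $\|Wg_j\|_{p'}\to C$ and
\[
C\|f_j+\tilde f_j\|_p\geq\int(f_j+\tilde f_j)Wg_j\,d\xi\to2C .
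\]
By the uniform convexity of $L^p$, $\|f_j-\tilde f_j\|_p\to0$. Along a subsequence $g_j$ converges weakly. Along a further subsequence $Wg_j$, and hence $\tilde f_j$, converges almost everywhere. We may therefore assume that $f_j\to f$ and $Vf_j\to Vf$ almost everywhere.

Let $t=\|f\|_p^p\in(0,1]$. The Brezis-Lieb lemma \cite{BL} states that $\|u_j\|_r^r=\|u\|_r^r+\|u_j-u\|_r^r+o(1)$ if $u_j$ is bounded in $L^r$ and $u_j\to u$ almost everywhere. Applied to $Vf_j$ and to $f_j$, it gives
\[
C^q=\|Vf\|_q^q+\lim_{j\to\infty}\|V(f_j-f)\|_q^q\le C^q\big(t^{q/p}+(1-t)^{q/p}\big).
\]
Since $q>p$, this forces $t=1$. Weak convergence and convergence of the norms imply strong convergence of the whole sequence.
\end{proof}

In particular we recover the existence of unweighted extremals, in the following form.

\begin{lemma}\label{lemS}
Let $\{f_j\}$ be a maximizing sequence for $S$. There are $z_j\in\R^d$ and $r_j>0$ such that a subsequence of $r_j^{d/p}f_j(z_j+r_j\,\cdot)$ converges in $L^p$ to an extremal for $S$.
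\end{lemma}

\begin{proof}
By Lemma \ref{lemE}, $\mathcal N(f_j)>c>0$. So we can choose $z_j,r_j$ such that the rescaled functions have integral at least $c$ over the unit ball. They still form a maximizing sequence, and their weak limit points are nonzero. Apply Lemma \ref{lemC}.
\end{proof}

Next we use the Kelvin transform. Let $\hat x=x/|x|^2$ and
\[
\hat f(\xi)=|\xi|^{-2d/p}f(\hat\xi),\qquad \hat g(x)=|x|^{-2n/q'}g(\hat x).
\]
These maps are isometric involutions of $L^p(\BD)$ and $L^{q'}(\HS)$.

\begin{lemma}\label{lemK}
For $f,g\geq0$ we have $J_{\alpha,\beta}(\hat f,\hat g)=J_{\beta+\kappa,\alpha-\kappa}(f,g)$. Hence $C_{\alpha,\beta}=C_{\beta+\kappa,\alpha-\kappa}$, and $f\mapsto\hat f$ is a bijection between the two sets of extremals.
\end{lemma}

\begin{proof}
Change variables to $\hat x$ and $\hat\xi$. The Jacobians are $|x|^{-2n}$ and $|\xi|^{-2d}$, and we have $\hat x_n=x_n/|x|^2$ and $|\hat x-\hat\xi|=|x-\xi|/(|x||\xi|)$. The kernel acting on $f(\xi)g(x)$ becomes
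\[
k_{\alpha,\beta}(\hat x,\hat\xi)\,|\xi|^{-2d/p'}|x|^{-2n/q}=x_n^b\,|\xi|^{\alpha+\lambda-2\mu}|x-\xi|^{-\lambda}|x|^{\beta+\lambda-2\nu}.
\]
By \eqref{c1}, $2\mu-\lambda-\alpha=\beta+\kappa$ and $2\nu-\lambda-\beta=\alpha-\kappa$.
\end{proof}

The map $(\alpha,\beta)\mapsto(\beta+\kappa,\alpha-\kappa)$ exchanges $A$ and $B$, so it preserves admissibility.

\medskip
\emph{Proof of Theorem \ref{thm2}.} The pair $(\alpha,-\alpha)$ is admissible exactly when $-\nu<\alpha<\mu$, and this interval contains $0$ and $\kappa$. Write $c(\alpha)=C_{\alpha,-\alpha}$. By Lemma \ref{lemK} and \eqref{lower},
\begin{equation}\label{csym}
c(\alpha)=c(\kappa-\alpha),\qquad c(\alpha)\geq S=c(0)=c(\kappa).
\end{equation}
Part (iii) follows from Lemmas \ref{lemS} and \ref{lemK}.

For $f,g\geq0$ with $\|f\|_p=\|g\|_{q'}=1$, consider
\[
\Psi(\alpha)=J_{\alpha,-\alpha}(f,g)=\int_{\HS}\int_{\BD}\Big(\frac{|x|}{|\xi|}\Big)^{\alpha}k_{0,0}(x,\xi)f(\xi)g(x)\,d\xi dx .
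\]
This function is finite on $(-\nu,\mu)$. It is strictly convex there, because the set $\{|x|=|\xi|\}$ has measure zero.

Suppose that $\alpha(\kappa-\alpha)>0$. Then $\alpha$ lies strictly between $0$ and $\kappa$, so for every such pair $(f,g)$
\[
\Psi(\alpha)<\max\{\Psi(0),\Psi(\kappa)\}\le S .
\]
Together with \eqref{csym}, this shows that $c(\alpha)=S$ and that no pair attains it. This proves (iv).

Suppose that $\alpha(\kappa-\alpha)<0$. Then $0$ lies strictly between $\alpha$ and $\kappa-\alpha$. By Lemma \ref{lemS} we can choose $(f,g)$ with $\Psi(0)=S$. Using \eqref{csym}, we get
\[
S=\Psi(0)<\max\{\Psi(\alpha),\Psi(\kappa-\alpha)\}\le c(\alpha).
\]
This is the strict inequality in (ii).

It remains to prove compactness in (i) and (ii). As in \cite{BN,Lions}, the strict inequality prevents concentration. In either case we can fix $\varepsilon\in(0,\frac12]$ so small that
\[
S':=\varepsilon^{\alpha+\beta}(1-\varepsilon)^{-|\beta|}S<C_{\alpha,\beta}.
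\]
Let $\{f_j\}$ be a maximizing sequence. By \eqref{split} and Lemma \ref{lemH},
\[
\|Vf_j\|_q\le S'+K\big(\sup_la_l(f_j)\big)^{1-p/q},
\]
with $K$ independent of $j$. So for large $j$ there is $l_j$ with $a_{l_j}(f_j)\geq c>0$. The functions $2^{l_jd/p}f_j(2^{l_j}\cdot)$ form a maximizing sequence, and their integrals over $\{1\le|\xi|<2\}$ are at least $c$. A subsequence has a nonzero weak limit, and Lemma \ref{lemC} completes the proof. \qed

\medskip
\emph{Proof of Corollary \ref{cor}.} Take $b=1$, $q=2$, $p=\frac{2(n-1)}n$ and $\alpha=-\beta$. Then $\lambda=n$, $\kappa=-2$ and $\alpha(\kappa-\alpha)=\beta(2-\beta)$. Also
\[
|x|^{-\beta}u=\frac2{|\mathbb S^{n-1}|}\,V_{-\beta,\beta}(|\xi|^{-\beta}F).
\]
By Theorems \ref{thm1} and \ref{thm2}, we only need the best constant for $\beta=0$. Plancherel's theorem gives $\|u\|_2^2=\frac12\langle F,(-\Delta)^{-1/2}F\rangle$, and Lieb's sharp HLS inequality \cite{Lieb} on $\R^d$ reads
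\[
\langle F,(-\Delta)^{-1/2}F\rangle\le\frac2{d-1}\,|\mathbb S^d|^{-1/d}\,\|F\|^2_{\frac{2d}{d+1}} .
\]
This is the stated value. \qed

\section{The proof of Theorem \ref{thm3}}

Let $f$ be an extremal, $C=C_{\alpha,\beta}$ and $g=(Vf/C)^{q-1}$. Then $\|g\|_{q'}=1$ and $J(f,g)=C$. Equality in H\"older's inequality gives the Euler-Lagrange system
\begin{equation}\label{EL}
Vf=Cg^{q'-1},\qquad Wg=Cf^{p-1}.
\end{equation}
In particular, $f$ and $g$ are positive almost everywhere.

\medskip
\emph{Cases} (i) \emph{and} (ii). Assume (i). Put $F=|\xi|^{-\alpha}f$ and $G=|x|^{-\beta}g$. Let $F^*$ be the symmetric decreasing rearrangement of $F$, and let $G^*$ be that of $G$ in $x'$ for fixed $x_n$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, applied for each $x_n$, gives
\[
J(|\xi|^\alpha F^*,|x|^\beta G^*)\geq J(f,g)=C.
\]
Among sets of given finite measure, the centered ball minimizes the integral of a nondecreasing radial weight. It is the only minimizer if the weight is strictly increasing. By the layer cake formula, $\||\xi|^\alpha F^*\|_p\le1$ and $\||x|^\beta G^*\|_{q'}\le1$, so both norms equal $1$. If $\alpha>0$, it follows that $F=F^*$. If $\beta>0$, it follows that $G=G^*$, and then $f$ is radial by \eqref{EL}. Case (ii) reduces to (i) by Lemma \ref{lemK}.

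\medskip
\emph{Case} (iii). We compare $f$ with its reflections, as in the integral form of the moving plane method \cite{CLO}, but we use only planes through the origin. The point is that $C$ blows up at the two open sides of the admissible triangle, whereas the odd part of $V$ stays bounded.

\emph{Step 1: the odd part.} Fix a unit vector $e\in\R^d$ and let $\rho x=x-2(x\cdot e)e$. Define
\[
k^-(x,\xi)=k(x,\xi)-k(x,\rho\xi)\quad\text{if }x\cdot e>0\text{ and }\xi\cdot e>0,
\]
and $k^-=0$ otherwise. Let $V^-$ be the operator with this kernel and $W^-$ its adjoint. We have $|x-\rho\xi|^2=|x-\xi|^2+4(x\cdot e)(\xi\cdot e)$, and $1-(1+t)^{-\lambda/2}\le\lambda t/2$ for $t\geq0$. Therefore
\[
0\le k^-\le k\,\min\Big\{1,\frac{2\lambda|x||\xi|}{|x-\xi|^2}\Big\}.
\]
We apply \eqref{split} with $\varepsilon=\frac12$, noting that $|x|+|\xi|\le5|x-\xi|$ in its second case. This gives
\[
k^-\le2^{|\beta|}k_{0,0}+2\lambda\,5^{\lambda+2}\,h_{\alpha-1,\beta-1}.
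\]
As $(\alpha,\beta)$ ranges over the admissible triangle, $(A+1,B+1)$ stays in a compact subset of $(0,\infty)^2$. By Lemmas \ref{lemE} and \ref{lemH},
\begin{equation}\label{odd}
\|V^-\|_{L^p\to L^q}\le D=D(n,p,q,b).
\end{equation}

\emph{Step 2: interpolation.} Introduce the probability measures $dm_1=f^pd\xi$ and $dm_2=g^{q'}dx$, and the operators
\[
T\phi=\frac{V^-(f\phi)}{Vf},\qquad T^*\psi=\frac{W^-(g\psi)}{Wg}.
\]
By \eqref{EL}, $\int\psi\,T\phi\,dm_2=\int\phi\,T^*\psi\,dm_1$. Since $0\le k^-\le k$, both operators have norm at most $1$ on $L^\infty$. Hence $T$ also has norm at most $1$ from $L^1(m_1)$ to $L^1(m_2)$. Since $g^{q'}=(Vf/C)^q$, estimate \eqref{odd} gives
\[
\|T\phi\|_{L^p(m_2)}\le\|T\phi\|_{L^q(m_2)}=C^{-1}\|V^-(f\phi)\|_q\le\frac DC\,\|\phi\|_{L^p(m_1)} .
\]
We interpolate with $L^\infty$ if $p\le2$ and with $L^1$ if $p>2$. The Riesz-Thorin theorem yields
\begin{equation}\label{L2}
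\|T\|^2_{L^2(m_1)\to L^2(m_2)}\le(D/C)^{\min\{p,p'\}} .
\end{equation}

\emph{Step 3: comparison.} Consider the bounded functions
\[
\phi=\Big(1-\frac{f\circ\rho}f\Big)_+\chi_{\{\xi\cdot e>0\}},\qquad
\psi=\Big(1-\frac{g\circ\rho}g\Big)_+\chi_{\{x\cdot e>0\}} .
\]
For $x\cdot e>0$ we have
\[
Vf(x)-Vf(\rho x)=V^-(f-f\circ\rho)(x)\le V^-(f\phi)(x).
\]
Also $(1-t^r)_+\le(1+r)(1-t)_+$ for $t,r>0$. Since $g=(Vf/C)^{q-1}$, we conclude that $\psi\le q\,T\phi$. In the same way, $f=(Wg/C)^{p'-1}$ gives $\phi\le p'\,T^*\psi$. By \eqref{L2},
\[
\|\phi\|_{L^2(m_1)}\le p'q\,(D/C)^{\min\{p,p'\}}\|\phi\|_{L^2(m_1)} .
\]
Thus $\phi=0$ as soon as
\begin{equation}\label{large}
C_{\alpha,\beta}>D\,(p'q)^{1/\min\{p,p'\}} .
\end{equation}
Applying this to both $e$ and $-e$, we get $f=f\circ\rho$. As $e$ is arbitrary, $f$ is radial.

\emph{Step 4: the choice of $\eta$.} The kernel depends continuously on $(\alpha,\beta)\in\R^2$. So Fatou's lemma gives
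\begin{equation}\label{lsc}
C_{\alpha,\beta}\le\liminf_{j\to\infty}C_{\alpha_j,\beta_j}\qquad\text{whenever }(\alpha_j,\beta_j)\to(\alpha,\beta),
\end{equation}
where infinite values are allowed. Suppose that \eqref{large} fails along admissible pairs with $\min\{A_j,B_j\}\to0$. Then a limit point has a finite best constant, and it has $\alpha=\mu$ or $\beta=\nu$. This contradicts the necessity of \eqref{c2}. Hence there is $\eta>0$ such that \eqref{large} holds whenever $\min\{A,B\}<\eta$, and Theorem \ref{thm3} is proved. \qed

\section{The proof of Theorem \ref{thm4}}

Fix $\alpha=\theta\kappa$ with $0<\theta<1$, and let $(\alpha_j,\beta_j)$ be admissible pairs converging to $(\alpha,-\alpha)$. Write $V=V_{\alpha,-\alpha}$ and $V_j=V_{\alpha_j,\beta_j}$. We prove \eqref{bubble} for every sequence satisfying
\begin{equation}\label{almost}
f_j\geq0,\qquad\|f_j\|_p=1,\qquad\|V_jf_j\|_q\geq C_{\alpha_j,\beta_j}-\tfrac1j .
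\end{equation}

First we show that $\{f_j\}$ is a maximizing sequence for $V$. By \eqref{lsc} and Theorem \ref{thm2}(iv), $\liminf\|V_jf_j\|_q\geq S$. Fix $N\geq1$. Where $2^{-N}\le|x|/|\xi|\le2^N$, formula \eqref{factor} and $\alpha_j+\beta_j\geq0$ give
\[
\frac{k_{\alpha_j,\beta_j}}{k_{\alpha,-\alpha}}\le(1+2^N)^{\alpha_j+\beta_j}\,2^{N|\beta_j+\alpha|}=1+o(1).
\]
Elsewhere $|x|+|\xi|\le3|x-\xi|$, so that $k_{\alpha_j,\beta_j}\le3^{\mu+\nu}h_{\alpha_j,\beta_j}$. By Lemma \ref{lemH}, there are $K,c>0$ independent of $j$ and $N$ such that
\[
\|V_jf_j\|_q\le(1+o(1))\|Vf_j\|_q+K2^{-cN}.
\]
Let $j\to\infty$ and then $N\to\infty$. Since $V$ has norm $S$, we obtain $\|Vf_j\|_q\to S$.

Next, $k_{\alpha,-\alpha}=k_{0,0}^{1-\theta}k_{\kappa,-\kappa}^{\theta}$. H\"older's inequality, first in $\xi$ and then in $x$, gives
\[
\|Vf_j\|_q\le\|Ef_j\|_q^{1-\theta}\|V_{\kappa,-\kappa}f_j\|_q^\theta\le\|Ef_j\|_q^{1-\theta}S^\theta .
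\]
Hence $\{f_j\}$ is also a maximizing sequence for $E$. By Lemma \ref{lemS}, along a subsequence $r_j^{d/p}f_j(z_j+r_j\,\cdot)\to U$ in $L^p$, where $U$ is an extremal for $S$.

Suppose that $z_j/r_j\to z\in\R^d$ along a further subsequence. Then $r_j^{d/p}f_j(r_j\,\cdot)\to U(\cdot-z)$ in $L^p$. Dilations preserve $\|Vf_j\|_q$, so $U(\cdot-z)$ is an extremal for $V$. This contradicts Theorem \ref{thm2}(iv). Thus $|z_j|/r_j\to\infty$, and \eqref{bubble} holds.

It follows from \eqref{bubble} that
\[
\int_{|\xi-z_j|<|z_j|}f_j^p\,d\xi\to1 .
\]
For an even function of norm one this integral is at most $\frac12$. So a sequence satisfying \eqref{almost} cannot consist of radial functions. If the radial best constant were equal to $C_{\alpha_j,\beta_j}$ along some admissible sequence tending to $(\alpha,-\alpha)$, we could choose radial $f_j$ satisfying \eqref{almost}. Therefore the radial best constant is strictly smaller at all admissible pairs in an open neighborhood of $(\alpha,-\alpha)$. Let $\mathcal O$ be the union of these neighborhoods over $\Sigma$. When $\alpha+\beta>0$, extremals exist by Theorem \ref{thm2}(i). This proves Theorem \ref{thm4}. \qed

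\section{The proof of Theorem \ref{thm5}}

Let both $x$ and $\xi$ range over $\R^n$, and set $d=n$, $b=0$, $\mu=n/p'$ and $\nu=n/q$. Only Lemma \ref{lemE} needs a different proof. With $s=\frac np-\frac nq$, we now have $k_{0,0}=|x-\xi|^{s-n}$. By Fubini's theorem and \eqref{hedberg},
\[
Ef(x)=(n-s)\int_0^\infty t^s\mathcal A_tf(x)\,\frac{dt}t\lesssim\mathcal N(f)^{1-p/q}Mf(x)^{p/q},
\]
which is the pointwise estimate of Adams \cite{A}. The maximal theorem gives the conclusion of Lemma \ref{lemE}.

Lemma \ref{lemH}, the bounds \eqref{split} and \eqref{lower}, and the necessity of $\alpha<\mu$ and $\beta<\nu$ are proved as in Section 2, with the factor $x_n^b$ omitted. The proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} use nothing else from that section, and they apply as written. The one exception is case (i) of Theorem \ref{thm3}, where $G$ is now rearranged in all $n$ variables.

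Finally, consider the Heisenberg group $\mathbb C^m\times\R$, with
\[
(z,t)(z',t')=(z+z',t+t'+2\,{\rm Im}(z\cdot\overline{z'})),\qquad |(z,t)|=(|z|^4+t^2)^{1/4}
\]
and $n=2m+2$. We need the following standard facts (see, for example, \cite{CDKR}). The function $|\xi^{-1}x|$ is a left invariant metric. It is homogeneous of degree one under the dilations $\delta_r(z,t)=(rz,r^2t)$. Its balls have measure $cr^n$, so the maximal theorem holds. The Kor\'anyi inversion $x\mapsto\hat x$ is an involution of the complement of the identity, with Jacobian $|x|^{-2n}$, and
\[
|\hat x|=\frac1{|x|},\qquad|\hat\xi^{-1}\hat x|=\frac{|\xi^{-1}x|}{|x||\xi|}.
\]
These are the only geometric properties used in the estimate for $E$ above, in Lemma \ref{lemH}, in \eqref{split} and \eqref{lower}, in Lemmas \ref{lemC}--\ref{lemK}, and in the proof of Theorem \ref{thm2}. Those arguments therefore hold with each map $\xi\mapsto y+r\xi$ replaced by $\xi\mapsto y\,\delta_r\xi$. This completes the proof of Theorem \ref{thm5}. \qed

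\end{document}
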